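# Provable fragility of spin-glass ground-states under single bond changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the droplet of spins that overturns in an Ising spin-glass ground-state when one coupling crosses its critical value. Simulations indicate that these zero-energy droplets have power-law distributed sizes, while the best rigorous estimate is that their mean volume is at least proportional to the linear system size $L$. For Gaussian couplings we prove that the mean volume is superlinear in every dimension $d\ge3$. It is at least of order $L^{33/32}$ for $d=3$ and $L^{4/3}$ for $d=4$. For $N$ spins it is at least of order $N^{2/7}$ in every dimension and on random regular graphs. We also bound the volume distribution from below by a power-law that persists up to a fixed fraction of the system, and show that its tail exponent cannot exceed $1/2$. Finally, the critical couplings have a Gaussian tail, with a rate fixed exactly by the coordination number.

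*Introduction.* In a frustrated system, a small change in the interactions can reorganize the optimal state far away. Spin-glasses, and in particular the Edwards-Anderson (EA) model [1], are the standard setting for this question. The competing pictures of their low-temperature phase differ chiefly in the energy and geometry of large excitations [2,3].

A local probe of such excitations is the critical droplet of a bond [4,5], also called the zero-energy droplet (ZED). From exact ground-state computations in $d=2$ and $3$, Shen, Ortiz, Liu, Weigel and Nussinov [6] concluded that ZED volumes and boundary areas follow power-laws, that large ZEDs are compact, and that the critical couplings follow a stretched exponential.

Much less has been proven. The closest result is Chatterjee's theorem that the mean ZED volume is at least $cL$ [7]. It rests on the fact that every term in the Hermite expansion of $\sigma_x\sigma_y$ contains a path from $x$ to $y$. The method therefore yields a graph distance, which is only of order $\log N$ on random regular graphs (RRGs). Basu Roy Chowdhury and Ganguly improved this path estimate by a constant factor [8]. In the opposite direction, Newman and Stein exclude droplet boundaries of positive density in infinite volume [9].

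Here we pass the linear bound (Theorem 4) and show that single bonds overturn macroscopic volumes with at least power-law probability (Theorem 3). Both results come from a topological obstruction to choosing consistently between the ground-states $\sigma$ and $-\sigma$. All proofs are in the Supplementary Materials.

*Zero-energy droplets.* On a connected graph with $N$ sites, let
$$
\mathcal H_J=-\sum_e J_e\sigma_e,\qquad \sigma_e=\sigma_i\sigma_j\ \text{ for } e=\langle ij\rangle. \tag{1}
$$
Unless stated otherwise, the $J_e$ are independent with the standard Gaussian density $\varphi$. For a bond $e$, let $F^\pm$ be the maximum of $\sum_{f\ne e}J_f\sigma_f$ subject to $\sigma_e=\pm1$. The two maximizers exchange stability at the critical coupling
$$
J_{\rm c}=(F^--F^+)/2. \tag{2}
$$
They agree on one set of sites and differ on its complement. The ZED $D_e$ is the smaller of these two sets, with ties broken by a fixed rule.

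Write $\partial A$ for the set of bonds leaving a set $A$. We use three known properties [3,6,7].

(i) A change of $J_e$ alone either preserves the ground-state pair $\pm\sigma$ or overturns $D_e$.

(ii) $D_e$ is connected.

(iii) Reversing all couplings on $\partial A$ replaces $\sigma$ by $g_A\sigma$, where $g_A$ overturns $A$ (gauge symmetry).

"The lattice" is the hypercubic lattice with $N=L^d$ sites, $d\ge2$, and free or periodic boundaries. We write $D$ for the ZED of a uniformly chosen bond. With periodic boundaries all bonds are equivalent. Constants hidden in $\lesssim,\gtrsim,\asymp$ are positive and depend only on $d$, unless indicated.

*Critical couplings.* The density of $|J_{\rm c}|$ was fitted in [6] by a multiple of $\exp(-a|J_{\rm c}|^\beta)$ with $1<\beta<2$, and was seen to depend mainly on the coordination number $z$. In the far tail this dependence is exact.

**Theorem 1.** *Consider the central bond of a honeycomb, triangular, bcc or hypercubic ($d\ge2$) system of linear size $L$. Then*
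$$
\lim_{t\to\infty}\ \lim_{L\to\infty}\ \frac{\ln P(|J_{\rm c}|>t)}{t^2}=-\frac1{z-2}, \tag{3}
$$
*where the inner limit may be read as either $\limsup$ or $\liminf$.*

Exponents $\beta<2$ thus describe a crossover. Some Gaussian upper bound already follows from the known bound on $|J_{\rm c}|$ by the neighboring couplings [9]; the new point is the rate. It is half the effective resistance between the ends of the bond once that bond is removed. For a related link between random cuts and resistances, see [10].

*Droplet volumes and boundary areas.* The fits of [6] have the form $P(|D|\ge V)\sim V^{-\kappa_{\rm v}}$ and $P(|\partial D|\ge\mathcal A)\sim\mathcal A^{-\kappa_{\rm s}}$. Set $p=(d+1)/(2d)$.

**Theorem 2.** *On the lattice, for all integers $1\le\ell\le(L-1)/10$,*
$$
\mathbb E\big[\min(|D|,\ell^d)^{p};\ \operatorname{diam}D\ge\ell\big]\gtrsim\ell^{1/2}. \tag{4}
$$
*Consequently,*
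$$
P(\operatorname{diam}D\ge\ell)\gtrsim\ell^{-d/2},\qquad \max_{\ell\le V\le\ell^d}V^{1/2}P(|D|\ge V)\gtrsim1. \tag{5}
$$

A set $A$ containing at most half the sites of a cube satisfies [11]
$$
|\partial A|\ge|A|^{1-1/d}, \tag{6}
$$
where only bonds inside the cube are counted. Hence power-law upper bounds on the two tails that hold uniformly in $L$ must have
$$
\kappa_{\rm v}\le\frac12,\qquad \kappa_{\rm s}\le\frac d{2(d-1)}.
$$

Neither Theorem 2 nor [7] excludes that all large ZEDs are filaments of volume $O(L)$. The next result does.

**Theorem 3.** *Let the couplings be independent, symmetric and without atoms. Suppose that all degrees are at most $z$, where $z\ge4$, and that the graph can be drawn in the plane with at most $k$ crossings on each bond. Then, for all integers $1\le V\le(N-1)/z$,*
$$
P(|D|\ge V)\ge\frac1{z^2(k+1)V}. \tag{7}
$$
*On the lattice with Gaussian couplings, for all $1\le V\le(N-1)/(2d)$,*
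$$
P(|D|\ge V)\gtrsim\max\{L^{2-d}V^{-1},\ V^{1-d}\}. \tag{8}
$$

The square, triangular and honeycomb lattices with free boundaries have $k=0$. For general planar graphs the order $1/V$ is optimal, as the complete binary tree shows.

*Fractal dimension and mean volume.* The scaling form of [6] has a cutoff volume $V_0\sim L^{d_{\rm v}}$ with $d_{\rm v}\le d$. The data there suggest $d_{\rm v}=d$ but cannot establish it. By Eq. (8), a ZED of volume $\asymp N$ has probability $\gtrsim L^{2-2d}$. So if the tail decays faster than every power of $V/V_0$, then $d_{\rm v}=d$ exactly.

Our main result needs no scaling hypothesis.

**Theorem 4.** *(a) On the lattice with $d\ge3$,*
$$
\mathbb E|D|\gtrsim L^{a_d},\qquad a_d=\frac{d\,(2d^2-d-4)}{7d^2-9d-4}>\max\Big\{1,\frac{2d}7\Big\}. \tag{9}
$$
*(b) Suppose that a graph has degrees at most $z$ and that $|\partial A|\ge h|A|$ whenever $|A|\le N/2$, where $h>0$. Then $\mathbb E|D|\ge c(z,h)\,N^{2/7}$ with $c(z,h)>0$.*

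RRGs of fixed degree $z\ge3$ satisfy the hypothesis of (b), for some $h=h(z)$, with probability tending to one [12].

The idea is to follow the ground-state while the couplings on $\partial A$ are rotated into their negatives, always choosing the sign nearest to the previous state. One arrives at $m(A)\,g_A\sigma$ with $m(A)=\pm1$. If ZEDs were small, $m(A)$ would be nearly deterministic, multiplicative over disjoint sets, and $+1$ for small sets. But $m=-1$ when $A$ is the whole system. This is in the spirit of the sign-change test for level crossings of Longuet-Higgins [13].

| Quantity | Fits [6] | From the method of [7] | This work |
|---|---|---|---|
| $\kappa_{\rm v}$, $d=2$ | 0.224(2) | $\le1/2$ | $\le1/2$ |
| $\kappa_{\rm v}$, $d=3$ | 0.131(6) | $\le2/3$ | $\le1/2$ |
| $\kappa_{\rm s}$, $d=3$ | 0.159(5) | $\le1$ | $\le3/4$ |
| Probability of volume $\asymp N$ | – | no bound | $\gtrsim L^{2-2d}$ |
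| Mean volume, $d=3$ | – | $\gtrsim L$ | $\gtrsim L^{33/32}$ |
| Mean volume, $d=4$ | – | $\gtrsim L$ | $\gtrsim L^{4/3}$ |
| Mean volume, RRG | – | $\gtrsim\log N$ | $\gtrsim N^{2/7}$ |

*Discussion.* Heavy tails and macroscopic ZEDs follow from gauge symmetry, convexity of the ground-state energy, and isoperimetry. They do not depend on whether a spin-glass phase exists at positive temperature. This fits the similarity between $d=2$ and $d=3$ noted in [6], and it means that only the values of the exponents can discriminate between pictures of that phase.

Our size bounds are one-sided and do not reach the fitted exponents. In $d=2$ we obtain macroscopic ZEDs but do not improve the linear bound on the mean. With free boundaries, Theorems 2–4 concern a uniformly chosen bond rather than the central one. The existence and universality of $\kappa_{\rm v}$ remain open.

# Supplementary Materials

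## S1. The tail of the critical coupling distribution

We prove Theorem 1. On each of the infinite lattices considered, the free and wired effective resistances between neighbors both equal $2/z$ [14]. Removing $e=\langle ij\rangle$ leaves the conductance $\Gamma=z/2-1$. Explicitly,
$$
\Gamma=\inf_\psi\sum_{f\ne e}(\nabla_f\psi)^2,\qquad \Gamma^{-1}=\inf_I\sum_f I_f^2 .
$$
Here $\psi$ ranges over potentials with $\psi_i=1$, $\psi_j=0$ that are constant outside a finite set. The flow $I$ ranges over finitely supported unit flows from $i$ to $j$ that avoid $e$. Below, $\psi$ or $I$ is fixed and $L$ is large enough to contain its support.

*Upper bound.* If $i\in A$ and $j\notin A$, overturning $A$ exchanges the two constraints $\sigma_e=\pm1$. Hence $|J_{\rm c}|\le\sum_{f\in\partial A\setminus e}|J_f|$. Averaging over $A=\{\psi>s\}$ with $0<s<1$ gives
$$
|J_{\rm c}|\le\sum_{f\ne e}|J_f|\,|\nabla_f\psi| .
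$$
The right side is the maximum of a fixed number of centered Gaussians, each of variance $\sum_{f\ne e}(\nabla_f\psi)^2$. Optimizing over $\psi$ bounds the limit in (3) from above by $-1/(2\Gamma)$.

*Lower bound.* Let $U$ be the set of sites touched by $I$. Let $m$ count the bonds other than $e$ that meet $U$ and carry no flow. Require $|J_f|\le1$ on these $m$ bonds, and $J_f\ge s|I_f|$ on the support of $I$. As $s\to\infty$, this event has probability $\exp[-(1+o(1))s^2\sum_f I_f^2/2]$.

Take the maximizer with $\sigma_e=-1$ and set all spins in $U$ to $+1$. The bonds that had $\sigma_f=-1$ form a cut between $i$ and $j$, which carries unit flow. So $\sum_{f\neq e} J_f\sigma_f$ gains at least $2s$ on the support of $I$ and loses at most $2m$ elsewhere. Thus $|J_{\rm c}|\ge s-m$. Taking $s=t+m+1$ and optimizing over $I$ gives the matching bound $-1/(2\Gamma)=-1/(z-2)$. ∎

## S2. Counting ground-state level crossings

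Let $\operatorname{dist}(\sigma,\tau)$ be the smaller of the Hamming distances from $\sigma$ to $\tau$ and to $-\tau$. This is a metric on pairs $\pm\sigma$. For a cut $C$, let $v=v(C)$ be the volume of its smaller side.

Fix a set $W$ of bonds and freeze all other couplings at generic values, meaning that no nonempty signed sum of them vanishes. Expectations in this section are over $J\in\mathbb R^W$.

The function $F(J)=-\min_\sigma\mathcal H_J(\sigma)$ is convex and piecewise affine, with gradient $(\sigma_e)_{e\in W}$. Call a facet between two of its affine pieces a *wall*. By genericity each piece has a unique ground-state pair. If the pairs on the two sides of a wall $w$ differ across the cut $C$, put
$$
\nu_w=(\sigma_e\mathbf 1_{e\in C})_{e\in W},\qquad
\delta_w(J)=\delta\Big(\sum_{e\in C}J_e\sigma_e\Big)\mathbf 1_{J\in w},
$$
where $\sigma$ is the ground-state on one side. Thus $\delta_w$ is surface measure on $w$ divided by $|\nu_w|$. The gradient of $F$ jumps by $2\nu_w$ across $w$, so as a distribution
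$$
\nabla^2F=2\sum_w\nu_w\nu_w^{\mathsf T}\,\delta_w. \tag{S1}
$$

Let $\mu(C)$ be the sum of $\mathbb E\,\delta_w(J)$ over the walls with cut $C$. For $e\in C\cap W$, integration over $J_e$ and property (i) give
$$
\mu(C)=\mathbb E\big[\varphi(J_{\rm c}(e));\ \partial D_e=C\big]. \tag{S2}
$$
We abbreviate $\sum_C\mu(C)g(C)$ by $\mu[g]$. Since $\varphi\le1$, for $g\ge0$ and $S\subset W$,
$$
\mu\big[|C\cap S|\,g\big]\le\sum_{e\in S}\mathbb E\,g(\partial D_e). \tag{S3}
$$

We move the couplings by the Maurey-Pisier rotation [15]. With an independent copy $J'$, set
$$
J(\alpha)_e=J_e\cos\alpha_e+J'_e\sin\alpha_e\qquad(e\in W).
$$

**Lemma 1.** *Move $\alpha$ along a segment whose increment is supported on $S\subset W$ and has entries of modulus at most $\phi$. Then, for $g\ge0$,*
$$
\mathbb E\sum_{\rm wall\ crossings}g(C)\le\phi\,\mu\big[|C\cap S|^{1/2}g\big].
$$
*In particular, the mean distance between the initial and final ground-states is at most $\phi N\gamma(S)$, where*
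$$
\gamma(S)=N^{-1}\mu\big[v\,|C\cap S|^{1/2}\big].
$$

*Proof.* Parametrize the segment by $[0,1]$. At each time, $X=J(\alpha)$ is standard Gaussian and independent of its velocity $\dot X$. The components of $\dot X$ are independent, have variance at most $\phi^2$, and vanish off $S$.

Almost surely the path misses all faces of codimension two and all walls with $C\cap S=\emptyset$. By Rice's formula [16], the mean number of crossings of $w$ is
$$
\mathbb E\,\delta_w(X)\cdot\mathbb E|\nu_w\cdot\dot X|\le\phi\,|C\cap S|^{1/2}\,\mathbb E\,\delta_w(X).
$$
Sum over walls. The last assertion is the case $g=v$, by the triangle inequality. ∎

## S3. Gauge symmetry and the tail exponents

We prove Theorem 2, taking $W$ to be all bonds. Gauge transformations across a cut also underlie [7], and their resolution into successive ZEDs appears in [6].

Let $Q$ be a cube of side $10\ell+1$, with bond set $E(Q)$. Let $B_k$ be the concentric cube of side $2k+1$. The $\ell$ cuts $S_k=\partial B_k$ with $2\ell\le k<3\ell$ are disjoint subsets of $E(Q)$.

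For a cut $C$, put $b=|C\cap E(Q)|$, and let $v_Q$ be the volume of the smaller of the two parts into which $C$ divides $Q$. Let $\xi(C)=1$ if the smaller side of $C$ in the full lattice has diameter at least $\ell$, and $\xi(C)=0$ otherwise.

Rotate the couplings on $S_k$ through the angle $\pi$. By (iii), this reverses $\sigma_x\sigma_y$ for every $x\in B_\ell$ and $y\in Q\setminus B_{4\ell}$. Each of these $\asymp\ell^{2d}$ pairs is therefore separated by the cut $C$ of some wall crossed on the way. Each side of that cut contains one of $x,y$ and an endpoint of a bond of $S_k$, so $\xi(C)=1$.

One cut separates at most $|Q|v_Q$ pairs. Lemma 1 thus gives
$$
\ell^d\lesssim\mu\big[\xi\,v_Q\,|C\cap S_k|^{1/2}\big].
$$
Sum over $k$, using $\sum_k|C\cap S_k|^{1/2}\le(\ell b)^{1/2}$. By (6), $v_Qb^{1/2}\le b\,v_Q^{\,p}$. Together with (S3), this yields
$$
\ell^{d+1/2}\lesssim\mu\big[\xi\,b\,v_Q^{\,p}\big]\le\sum_{e\in E(Q)}\mathbb E\big[\min(|D_e|,|Q|)^p;\ \operatorname{diam}D_e\ge\ell\big].
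$$
Summing over $\asymp(L/\ell)^d$ disjoint cubes proves (4).

The first part of (5) follows because $dp=(d+1)/2$. For the second, let $R$ denote the maximum in (5). By (ii), $\operatorname{diam}D\ge\ell$ implies $|D|\ge\ell$. The left side of (4) is therefore at most
$$
R\,\ell^{p-1/2}+R\int_\ell^{\ell^d}p\,V^{p-3/2}\,dV\le(d+2)R\,\ell^{1/2}.
$$
Hence $R\gtrsim1$. ∎

## S4. A parity argument for macroscopic droplets

We prove Theorem 3 by moving one frustrated plaquette [17] around the plane. Take the drawing in general position. Call its sites and crossing points *nodes*, and the pieces of bonds between consecutive nodes *arcs*. Write $\oplus$ for symmetric difference.

Fix a reference face. Join it to each face $q$ by a curve that avoids the nodes and crosses arcs transversally. Let $\eta^q_f=-1$ if this curve crosses the bond $f$ an odd number of times, and $\eta^q_f=1$ otherwise. The sample $\eta^qJ$ has the same law as $J$. Let $\tau^q$ be its ground-state, and put
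$$
U^q=\{f:\ \eta^q_f\tau^q_f=-1\}.
$$
By (iii), this set does not change if $\eta^q$ is reversed on a cut.

Let $a$ be an arc of the bond $e$, lying between faces $q$ and $q'$. Let $D_a$ be the set overturned when $e$ is reversed in the sample $\eta^qJ$. By (i), it is either empty or the ZED of $e$ in that sample.

The bonds crossed an odd number of times by a closed curve form a cut, namely the boundary of the set of sites with odd winding number. So $\eta^{q'}$ arises from $\eta^q$ by reversing $e$ and then a cut. Consequently,
$$
U^q\oplus U^{q'}=\{e\}\oplus\partial D_a .
$$
Add this relation over the arcs around one node. The left sides cancel. Since the graph is connected, a set is determined by its boundary up to complementation. Therefore
$$
\bigoplus_{a\text{ at the node}}D_a=
\begin{cases}\{x\}\text{ or its complement}&\text{at a site }x,\\ \emptyset\text{ or its complement}&\text{at a crossing.}\end{cases}\tag{S4}
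$$

Call an arc *large* if $|D_a|\ge V$, and call a node *quiet* if none of its arcs is large. At a quiet node the left side of (S4) has at most $z(V-1)<N-1$ elements, so the first alternative holds.

Now add (S4) over all quiet nodes. The right sides add up to the set of quiet sites. On the left, only arcs with exactly one quiet end survive, and these are not large. If $u$ nodes are not quiet, we obtain
$$
N-u\le zu(V-1),\qquad\text{so}\qquad u\ge\frac N{zV}.
$$
Thus almost every $J$ has at least $N/(2zV)$ large arcs. Each bond has at most $k+1$ arcs, so taking expectations gives
$$
(k+1)\sum_eP(|D_e|\ge V)\ge\frac N{2zV}.
$$
There are at most $zN/2$ bonds, which proves (7).

To draw the lattice, place the site $x\in\{0,\dots,L-1\}^d$ at a generic point very close to
$$
\big(\min(x_1,L-x_1),\ \min(x_2,L-x_2)\big),
$$
and draw the bonds straight. At most $4L^{d-2}$ sites lie near each grid point, and neighboring sites lie near equal or adjacent grid points. Two bonds can cross only if they have ends near a common grid point. So $k\le16dL^{d-2}$, which gives the first bound in (8).

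The first bound implies the second when $V\gtrsim L$. For $V\le(L-1)/10$, property (ii) and Eq. (5) give $P(|D|\ge V)\gtrsim V^{-d/2}\ge V^{1-d}$. ∎

## S5. Concentration of ground-state observables

We return to the setting of Sec. S2 and define
$$
\varepsilon=N^{-1}\Big(\mu\big[v\,|C\cap W|\big]\ \mu\big[v^2\big]\Big)^{1/3}.
$$
Constants in this section and the next are absolute.

**Lemma 2.** *Let $M$ be a function of $q$ pairs of spin configurations. Suppose that it changes by at most $\operatorname{dist}(\sigma,\sigma')/N$ when one argument $\sigma$ is replaced by $\sigma'$. Evaluate it on the ground-states of $J(\alpha^1),\dots,J(\alpha^q)$, for fixed angles $\alpha^j$. Then*
$$
\mathbb E|M-\mathbb EM|\lesssim q\,\varepsilon .
$$

*Proof.* Write $Y=(J,J')$ and $X^j=J(\alpha^j)=\Pi_jY$, where $\Pi_j\Pi_j^{\mathsf T}$ is the identity. Let $H=\operatorname{sign}(M-\mathbb EM)$, and let $P_t$ be the Ornstein-Uhlenbeck semigroup in $Y$. The Gaussian covariance identity [18] reads
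$$
\mathbb E|M-\mathbb EM|=\operatorname{Cov}(M,H)=\int_0^\infty\mathbb E[\nabla M\cdot\nabla P_tH]\,dt .
$$
Here $M$ is constant on finitely many polyhedra, and $\nabla M$ is its distributional gradient. In this setting the identity follows by writing $H-\mathbb EH=-\int_0^\infty\partial_tP_tH\,dt$ and integrating by parts on each polyhedron.

$M$ jumps only when some $X^j$ crosses a wall, and each such $j$ contributes at most $v/N$ to the jump. Hence
$$
\mathbb E[\nabla M\cdot\nabla P_tH]\le\frac1N\sum_j\sum_wv\,\mathbb E\big[\delta_w(X^j)\,|\nu_w\cdot\Pi_j\nabla P_tH|\big]. \tag{S5}
$$

Fix $j$ and $t$, and put $\rho=(1-e^{-t})^{1/2}$. Let $\tilde Y$ be a standard Gaussian vector having correlation $e^{-t/2}$ with $Y$. Then
$$
\nabla P_tH(Y)=e^{-t/2}\,\mathbb E\big[\nabla P_{t/2}H(\tilde Y)\,\big|\,Y\big].
$$
Since $|H|\le1$, we have $|\nabla P_{t/2}H|\le1/\rho$. So the vector $u=\rho\,\Pi_j\nabla P_{t/2}H(\tilde Y)$ depends only on $\tilde Y$ and has Euclidean norm $|u|\le1$. By Jensen's inequality, the sum over $w$ in (S5) is at most $e^{-t/2}\rho^{-1}\Sigma$, where
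$$
\Sigma=\sum_wv\,\mathbb E\big[\delta_w(X^j)\,|\nu_w\cdot u|\big].
$$

For $\lambda>0$, split $u=u'+u''$, where $u'$ keeps the entries of modulus at most $\lambda$. The part $u'$ contributes at most $\lambda\,\mu[v|C\cap W|]$ to $\Sigma$. The remainder satisfies $|u''|\le1$ and $\|u''\|_1\le1/\lambda$.

Given $\tilde Y$, we have $X^j=e^{-t/2}\Pi_j\tilde Y+\rho Z$ with $Z$ standard Gaussian. The entries of $\nabla F$ are $\pm1$. Equation (S1) and integration by parts in $Z$ therefore give
$$
2\sum_w\mathbb E\big[\delta_w(X^j)(\nu_w\cdot u'')^2\,\big|\,\tilde Y\big]
=\frac1\rho\,\mathbb E\big[(Z\cdot u'')\,(u''\cdot\nabla F(X^j))\,\big|\,\tilde Y\big]\le\frac1{\rho\lambda}.
$$
By the Cauchy-Schwarz inequality, $u''$ contributes at most $(\mu[v^2]/(\rho\lambda))^{1/2}$ to $\Sigma$.

The choice $\lambda=\mu[v^2]^{1/3}\mu[v|C\cap W|]^{-2/3}$ yields $\Sigma\le2N\varepsilon\rho^{-1/2}$. The lemma follows because $\int_0^\infty e^{-t/2}\rho^{-3/2}dt<\infty$. ∎

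## S6. Transport of the ground-state sign

Split the set of all sites into two parts, and keep splitting parts in two, to obtain a finite binary tree of sets. Assume that the boundaries of all these sets lie in $W$.

**Proposition.** *Let $n\ge1$. Suppose that*

- *$\gamma(\partial A_1\cup\partial A_2)\le n$ for every pair of siblings $A_1,A_2$;*
- *$|A|\le N/2$ and $\gamma(\partial A)\le1/8$ for every leaf $A$.*

*Then $n\varepsilon\ge c_0$, for an absolute constant $c_0>0$.*

*Proof.* We assume that $n\varepsilon$ is small and derive a contradiction.

Orient the bonds. For site angles $\theta$ that are constant on each leaf, set $\alpha_{\langle ij\rangle}=\theta_i-\theta_j$, which vanishes off $W$. Let $\sigma(\theta)$ be the ground-state pair of $J(\alpha)$. By (iii), for every set $A$ in the tree,
$$
\sigma(\theta+\pi\mathbf 1_A)=g_A\,\sigma(\theta). \tag{S6}
$$

Call a sequence of pairs $\pm\sigma^0,\dots,\pm\sigma^s$ with $\sigma^s=\pm g_A\sigma^0$ an *$A$-chain*. It is *regular* if all consecutive distances are below $N/4$. In that case, choose representatives with consecutive Hamming distances below $N/4$, and define the *sign* $m=\pm1$ of the chain by $\sigma^s=m\,g_A\sigma^0$. Otherwise put $m=0$.

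We need one elementary fact.

(T) Consider a cycle of three or four pairs with consecutive distances below $N/4$. If representatives have Hamming distance below $N/4$ along all sides but one, they also do along the last side.

Indeed, the last Hamming distance is below $3N/4$, and by assumption it is either below $N/4$ or above $3N/4$.

Let $K=\lceil8\pi n\rceil$. For siblings $A_1,A_2$ with union $A$, a *route* is a path from $(0,0)$ to $(K,K)$ with steps $(1,0)$, $(0,1)$ or $(1,1)$. By (S6), each route defines a random $A$-chain through
$$
(k_1,k_2)\longmapsto\sigma\Big(\frac\pi K\big(k_1\mathbf 1_{A_1}+k_2\mathbf 1_{A_2}\big)\Big).
$$
The *straight chain* of any set $A$ in the tree is $\sigma(\pi k\mathbf 1_A/K)$, $0\le k\le K$. All these chains have at most $2K$ steps. By Lemma 1, each step has mean distance at most $\pi nN/K\le N/8$.

*Step 1: each of these chains has a nearly deterministic sign.* Apply Lemma 2 to the distance across one step, divided by $N$. By Markov's inequality, the distance reaches $N/4$ with probability $\lesssim\varepsilon$. Hence $P(m=0)\lesssim n\varepsilon$.

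Next apply Lemma 2 to
$$
M=\min_\tau\ \max_j\ \operatorname{dist}(\sigma^j,\tau^j)/N,
$$
where $\tau$ ranges over all regular $A$-chains of the same length with sign $-1$. (If there are none, $m=-1$ is impossible.)

If $m=-1$, then $M=0$. If $m=+1$, then $M\ge1/4$. Otherwise, applying (T) successively to the squares $\sigma^j,\sigma^{j+1},\tau^{j+1},\tau^j$ would show that the two chains have equal signs. It follows that
$$
\min\{P(m=1),P(m=-1)\}\le4\,\mathbb E|M-\mathbb EM|\lesssim n\varepsilon .
$$
So for small $n\varepsilon$, each chain has a *typical sign* in $\{\pm1\}$, which it takes with probability at least $0.9$. Let $\bar m(A)$ be the typical sign of the straight chain of $A$.

*Step 2: typical signs multiply.* Suppose that two routes differ by replacing one diagonal step with a horizontal and a vertical step, in either order. With probability at least $0.8$, both chains take their typical signs. They are then regular, and (T) shows that their signs agree. So the two typical signs are equal.

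Such moves and their inverses connect all routes. Typical signs are deterministic, so no error accumulates, and all routes have the same typical sign.

The diagonal route is the straight chain of $A$. By (S6), the route through $(K,0)$ is the straight chain of $A_1$ followed by $g_{A_1}$ applied to the straight chain of $A_2$. Its sign is the product of their signs. Therefore
$$
\bar m(A_1\cup A_2)=\bar m(A_1)\,\bar m(A_2).
$$

*Step 3: the leaves contradict the root.* If the straight chain of a leaf $A$ has sign $-1$, its representatives lead from $\sigma^0$ to $-g_A\sigma^0$. Its step distances then add up to at least $N-|A|\ge N/2$. By Lemma 1 their mean sum is at most $\pi N/8$, so $P(m=-1)\le\pi/4<0.9$.

Every leaf thus has $\bar m=+1$, and by Step 2 so does the root. But for the root $A$ we have $\alpha\equiv0$. Its straight chain is constant, with $\sigma^K=\sigma^0=-g_A\sigma^0$, so its sign is $-1$. ∎

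## S7. The mean droplet volume

We prove Theorem 4. Write $\chi=\mathbb E|D|\ge1$ and $T=\chi N$. We may assume that $N$ is large.

### Expanders and random regular graphs

Constants here depend on $z$ and $h$. Take $W$ to be all bonds, and use any binary tree whose leaves are single sites.

By (S3), $\mu[v|C|]\lesssim T$ and $\mu[|C\cap S|]\le|S|$. Since $|C|\ge hv$, also $\mu[v^2]\lesssim T$. The Cauchy-Schwarz inequality gives
$$
\gamma(S)\lesssim(|S|\chi/N)^{1/2},\qquad\text{and}\qquad\varepsilon\lesssim(\chi^2/N)^{1/3}.
$$
If the leaf condition fails, then $\chi\gtrsim N$ and we are done. Otherwise the Proposition applies with $n\asymp\chi^{1/2}$. It yields $\chi^{7/6}\gtrsim N^{1/3}$, which is part (b).

### Hypercubic lattices

Let $d\ge3$. Direct comparison gives $2d/7<a_d<d/2$ and $a_3=33/32$, so $a_d>1$. We may assume $\chi\le L^{a_d}$. Put
$$
y=\chi^pL^{-1/2}.
$$
Equation (4) with $\ell\asymp L$, together with Jensen's inequality, shows that $y\gtrsim1$.

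*The blocks.* Let $r_k=L/2^k$. For a small constant $c_1$ to be fixed below, let $\ell=r_{k_*}$ be the largest $r_k$ not exceeding $c_1Ly^{-2/(d-2)}$. Then $k_*\ge1$ and
$$
\ell\asymp L\,y^{-2/(d-2)}. \tag{S7}
$$
Moreover $\ell\to\infty$ with $L$, because $(2pa_d-1)/(d-2)<(d-1)/(2d-4)\le1$.

Cut each coordinate of $(\mathbb Z/L\mathbb Z)^d$ at the points $\lfloor jr_k\rfloor$, and shift all these nested partitions by one uniformly random vector. This defines blocks of levels $k=1,\dots,k_*$, for either boundary condition. Let $W_k$ be the set of bonds joining different blocks of level $k$. A given bond lies in $W_k$ with probability at most $1/r_k$. Set $W=W_{k_*}$.

Splitting blocks one coordinate at a time gives a binary tree whose leaves are the blocks of level $k_*$. For any siblings, $S=\partial A_1\cup\partial A_2$ satisfies $S\subset W_k$ and $|S|\lesssim r_k^{d-1}$ for some $k$.

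*Freezing the other couplings.* Let $\mu_0$ be the measure of Sec. S2 with no coupling frozen. By (S3), $\mu_0[v|C|]\le dT$. By (S2), for each shift, the average of $\mu(C)$ over the frozen couplings is at most $\mu_0(C)$. Since $\sum_{k\ge1}r_k\le L$, the quantity
$$
\mu\Big[v\Big(|C|+\ell\,|C\cap W|+\sum_{k=1}^{k_*}\frac{r_k^2}L\,|C\cap W_k|\Big)\Big]
$$
has average at most $3dT$ over the shift and the frozen couplings. Fix a shift and generic frozen couplings for which it is at most $3dT$. With (6), we get
$$
\mu\big[v^{2-1/d}\big]\lesssim T,\qquad
\mu\big[v|C\cap W|\big]\lesssim\frac T\ell,\qquad
\mu\big[v|C\cap W_k|\big]\lesssim\frac{TL}{r_k^2}, \tag{S8}
$$
with constants independent of $c_1$.

*The hypotheses of the Proposition.* Use Hölder's inequality with weights $\frac{d-1}{2d},\frac1{2d},\frac12$, and the bound $\mu[|C\cap S|]\le|S|$. This gives
$$
N\gamma(S)\le|S|^{\frac{d-1}{2d}}\ \mu\big[v|C\cap S|\big]^{\frac1{2d}}\ \mu\big[v^{2-1/d}\big]^{\frac12}.
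$$
For siblings at level $k$, (S8) then yields
$$
N\gamma(S)\lesssim r_k^{\frac{(d-1)^2-2}{2d}}L^{\frac1{2d}}\,T^p\le L^{\frac{d-2}2}\,T^p=Ny,
$$
because the exponent of $r_k$ is positive for $d\ge3$. So we may take $n\asymp y$.

For a leaf $A$, the second bound in (S8) gives instead
$$
\gamma(\partial A)\lesssim N^{-1}\ell^{\frac{d-2}2}\,T^p=y\,(\ell/L)^{\frac{d-2}2}\le c_1^{\frac{d-2}2}.
$$
We fix $c_1$ so small that $\gamma(\partial A)\le1/8$. Leaves also have $|A|\le N/2$, since $k_*\ge1$.

*Conclusion.* Because $v^{1/d}\le L$, we have $\mu[v^2]\lesssim LT$. Equations (S7) and (S8) give
$$
\varepsilon^3\lesssim\frac{T^2L}{\ell N^3}\asymp\frac{\chi^2\,y^{2/(d-2)}}N .
$$
The Proposition states that $y\varepsilon\gtrsim1$, so
$$
\chi^2\,y^{(3d-4)/(d-2)}\gtrsim L^d .
$$
Insert $y=\chi^{(d+1)/(2d)}L^{-1/2}$ and raise both sides to the power $2d(d-2)$. The result is
$$
\chi^{\,7d^2-9d-4}\gtrsim L^{\,d(2d^2-d-4)},
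$$
which is Eq. (9). ∎
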